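\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dgm}{\mathrm{Dgm}}
\newcommand{\Hg}{\mathrm{H}}
\newcommand{\VR}{\mathcal{R}}
\newcommand{\Ce}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Wpc}[1]{W^{\mathrm{pc}}_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{Wasserstein Stability for Point Clouds of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Persistence diagrams of point clouds are usually compared in the $p$-Wasserstein distance with $p=1$ or $2$. The known stability theorems for this distance either have constants that grow with the number of points, or require $p$ to exceed the dimension. We prove stability for arbitrary point clouds in the unit ball of $\R^d$, with constants independent of the number of points. For \v Cech filtrations it holds exactly when $p>(d-1)/2$, and we determine the optimal H\"older exponent and the transport distances for which it is valid. For Vietoris--Rips filtrations the threshold is $(d-1)/2$ in degree one and $dk/2+O(d+k)$ in degree $k$. A Lipschitz bound independent of the number of points holds for Vietoris--Rips diagrams only in degree zero and, in the plane, in degree one.
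\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A common input to persistent homology is a finite set in $\R^d$, filtered by its \v Cech or Vietoris--Rips complexes. If no point moves by more than $\delta$, the persistence diagram moves by at most $2\delta$ in the bottleneck distance \cite{CEH,CdSO}, however many points there are. Applications mostly use the finer $p$-Wasserstein distances $W_p$ with $p$ small, and for these no comparable statement has been available. Skraba and Turner \cite{ST} bound $W_p$ between Vietoris--Rips diagrams by a multiple of the transport distance
$$\Wpc{q}(X,Y)=\min_{\phi:X\to Y\text{ bijective}}\Big(\sum_{x\in X}|x-\phi(x)|^q\Big)^{1/q}$$
with $q=p$, but in positive degrees their constant grows like a power of the number of points. The theorem of Cohen-Steiner, Edelsbrunner, Harer and Mileyko \cite{CEHM} gives a bound for \v Cech diagrams with no such dependence, but only for $p>d$.

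Here we study when Wasserstein stability holds uniformly in the number of points. Throughout, $d\geq2$ and $1\leq p<\infty$. We allow any $0<q\leq\infty$ in the formula above.

\begin{theorem}\label{thm:main}
Fix a homological degree $k$ and set
$$\gamma=\begin{cases}\frac{d-1}{2}&\text{for \v Cech filtrations, and for Vietoris--Rips filtrations with }k\leq1,\\[2pt]
\frac{d(k+1)}{2}+1&\text{for Vietoris--Rips filtrations with }k\geq2.\end{cases}$$
Suppose that $p>\gamma$ and
\begin{equation}\label{eq:pq}
\frac{p-\gamma}{q}+\frac{\gamma}{d}\geq1 .
\end{equation}
There is a constant $C=C(d,k,p)$ such that any two point clouds $X,Y$ of equal cardinality in the unit ball of $\R^d$ satisfy
\begin{equation}\label{eq:main}
W_p(\Dgm_k(X),\Dgm_k(Y))\leq C\,\Wpc{q}(X,Y)^{1-\gamma/p}.
\end{equation}
In the case $p=d$ we also assume $\Wpc{q}(X,Y)\leq1$.
\end{theorem}

For example, \v Cech diagrams and degree-one Vietoris--Rips diagrams satisfy
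$$W_1\leq C\sum_{x}|x-\phi(x)|^{1/2}\ \text{ in }\R^2,\qquad W_2\leq C(\Wpc{2})^{3/4}\ \text{ in }\R^2,\qquad W_2\leq C(\Wpc{1})^{1/2}\ \text{ in }\R^3,$$
the second for $\Wpc{2}\leq 1$. No sampling or genericity condition is involved. The restrictions in the theorem are needed.

\begin{theorem}\label{thm:sharp}
Call $p$ \emph{unstable} if moving a single point of a cloud in the unit ball by an arbitrarily small amount can change $\Dgm_k$ by an arbitrarily large amount in $W_p$.
\begin{enumerate}
\item[(i)] Consider \v Cech filtrations with $1\leq k\leq d-1$, and let $\gamma=(d-1)/2$. Every $p<\gamma$ is unstable, and for $p=\gamma$ an arbitrarily small move of one point can change the diagram by a fixed amount. For $p>\gamma$, the exponent in \eqref{eq:main} cannot be increased, and \eqref{eq:pq} is necessary for \eqref{eq:main}. If $\gamma<p\leq d$ and \eqref{eq:pq} fails, there is no uniform modulus of continuity at all.
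\item[(ii)] For Vietoris--Rips filtrations with $k\geq1$, $p$ is unstable whenever
$$p<\max\Big\{\Big\lceil\frac k2\Big\rceil\frac{d-1}{2},\ \ \frac{dk}{2}-d-\frac{9k}{2}\Big\}.$$
\end{enumerate}
\end{theorem}

Thus \v Cech diagrams are uniformly stable in $W_1$ exactly when $d=2$, and in $W_2$ exactly when $d\leq4$. The Vietoris--Rips threshold is $(d-1)/2$ in degree one and $dk/2+O(d+k)$ in general. Even in the plane, no finite $p$ works for all degrees. We also decide when the constant in the Lipschitz bound of \cite{ST} can be made independent of the number of points.

\begin{theorem}\label{thm:lip}
Fix $d$, $k$ and $p$. Vietoris--Rips diagrams satisfy $W_p(\Dgm_k(X),\Dgm_k(Y))\leq C\,\Wpc{p}(X,Y)$, with one constant $C$ for all point clouds of equal cardinality in $\R^d$, if and only if $k=0$ or $(d,k)=(2,1)$.
\end{theorem}

For Vietoris--Rips filtrations we do not determine the exact threshold when $k\geq2$, the behaviour at the threshold, or the best H\"older exponent in general.

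The condition $p>d$ in \cite{CEHM} comes from the many short bars that a dense cloud has at small scales. A local perturbation leaves almost all of them in place. We therefore estimate the kernel and cokernel of the map induced by adding points, one dyadic scale at a time. What remains is to count bars at a single scale, where the curvature of Euclidean balls gains a square root. The main contributions are:
\begin{enumerate}
\item A multiscale stability theorem, which bounds $W_p^p$ by a sum over dyadic cubes and allows clouds of different cardinalities (Section~\ref{sec:multiscale}).
\item Bounds on the number of bars of length greater than $\eps$ at unit scale, for both filtrations (Section~\ref{sec:applications}).
\item Extremal examples, including Vietoris--Rips complexes built from Gale duals of polygons (Section~\ref{sec:sharp}).
\item Consequences for outliers and for topological summaries (Section~\ref{sec:consequences}).
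\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

A \emph{point cloud} is a nonempty finite subset of $\R^d$. Homology has coefficients in a fixed field. The letters $c,C$ denote positive constants which may change from line to line and depend only on $d$, $k$, $p$ and the other exponents in the statement.

\begin{definition}
The Vietoris--Rips complex $\VR_r(X)$ consists of the subsets of $X$ of diameter at most $r$. The \v Cech complex $\Ce_r(X)$ consists of the subsets contained in a closed ball of diameter $r$. We write $\K$ for either construction, $\Hg_k(X)$ for the persistence module $r\mapsto\Hg_k(\K_r(X))$, and $\Dgm_k(X)$ for its diagram.
\end{definition}

By the functorial nerve theorem \cite{BKRR}, $\Ce_r(X)$ has the homology of the union of the balls of radius $r/2$ about $X$, naturally in $r$ and $X$.

All our modules are finite sums of interval modules over half-open intervals $[b,e)$, called \emph{bars}. This class is closed under kernels and cokernels. As in \cite{ST}, $W_p^p$ is the least value of $\sum\|u-v\|_p^p$ over matchings of two diagrams, where points may be matched to the diagonal. We write $\|M\|_p$ for the $\ell^p$ norm of the bar lengths of a module $M$, and $N_\eps(M)$ for the number of its bars of length greater than $\eps$.

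The next two lemmas are known. The first is essentially the subadditivity theorem of \cite{BPPPSS}. The second is a form of the algebraic Wasserstein stability in the early versions of \cite{ST}; see also \cite{AGRS,BjL}. Short proofs are in Appendix~\ref{app}.

\begin{lemma}\label{lem:count}
The number $N_\eps$ does not increase on passing to a submodule or a quotient. If $M'\to M\to M''$ is exact, then $N_{\eps+\eta}(M)\leq N_\eps(M')+N_\eta(M'')$.
\end{lemma}

\begin{lemma}\label{lem:algebraic}
For any morphism $f:M\to M'$ we have $W_p(\Dgm(M),\Dgm(M'))\leq\|\ker f\|_p+\|\coker f\|_p$.
\end{lemma}

Let $N^\rho_\eps(M)$ be the number of bars whose intersection with the \emph{window} $[\rho,4\rho)$ has length greater than $\eps$. Replacing a module by zero outside the window is an exact functor, so Lemma~\ref{lem:count} also holds for $N_\eps^\rho$, and exactness is only needed inside the window.

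\begin{lemma}\label{lem:net}
\begin{enumerate}
\item[(i)] If $X\subset Y$ and every point of $Y$ is within $\eta$ of $X$, then all bars of the kernel and cokernel of $\Hg_k(X)\to\Hg_k(Y)$ have length at most $2\eta$.
\item[(ii)] If $Y$ is covered by $m$ unit cubes and $r\leq4$, then at most $Cm$ bars of $\Hg_k(Y)$ contain $[r,r+\frac12]$.
\end{enumerate}
\end{lemma}
\begin{proof}
A nearest point map $\K_r(Y)\to\K_{r+2\eta}(X)$ is simplicial, fixes $X$, and is contiguous in $\K_{r+2\eta}(Y)$ to the inclusion. This gives (i). For (ii), take $X$ to be a maximal $\frac14$-separated subset of $Y$. The transition map from $r$ to $r+\frac12$ factors through the homology of $\K_{r+1/2}(X)$, which has at most $Cm$ simplices of dimension $k$.
\end{proof}

The \emph{lune} of an edge $uv$ of length $r$ is the set of $w\in X$ with $|w-u|,|w-v|<r$. We regard it as a complex by taking its Vietoris--Rips complex at scale $r$. Suppose that all distances in $X$ are distinct. The simplices entering at $r$ are then those containing $uv$, so
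\begin{equation}\label{eq:lune}
\Hg_j(\VR_r(X),\VR_{<r}(X))\cong\widetilde\Hg_{j-2}(\text{lune of }uv).
\end{equation}
Hence a degree-zero bar can end at $r$, or a degree-one bar can begin at $r$, only if the lune is empty, and there is at most one such bar. A degree-one bar can end at $r$ only if the lune is disconnected, and the number of these is less than the number of components. See \cite{KMRT} for more on lunes.

\section{Existing stability results for point clouds and their limitations}\label{sec:existing}

\subsection{Bounds through total persistence}
The method of \cite{CEHM} combines bottleneck stability with a bound on $\|\Hg_k(X)\|_\alpha$ and gives $W_p^p\leq C\,d_H^{\,p-\alpha}$, where $d_H$ is the Hausdorff distance. For \v Cech filtrations in the unit ball any $\alpha>d$ can be used. The same holds for degree-one Vietoris--Rips homology by work of Schweinhart \cite{Sch}. No $\alpha<d$ is possible, because the ball contains about $\ell^{-d}$ separated cycles of size $\ell$. Arnal, Cohen-Steiner and Divol \cite{ACD} replace $d$ by the intrinsic dimension for \v Cech diagrams of well-spaced or random samples of a generic submanifold.

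For Vietoris--Rips homology in degree $k\geq2$ one can pass to an $\eps$-net, as in \cite{She,EKK}. Together with Goff's bound $O(n^k)$ for the $k$-th Betti number of $n$ points \cite{Goff}, this allows $\alpha>dk+1$. Theorems~\ref{thm:main} and~\ref{thm:sharp} show that the correct leading term is half as large.

\subsection{Bounds through cellular stability}
The cellular stability theorem \cite{ST} states that $W_p(\Dgm(f),\Dgm(g))\leq\|f-g\|_p$ for monotone functions on a finite complex, the norm being taken over cells. It is valid for every $p$. For point clouds it charges the motion of a vertex to every simplex containing that vertex, and this causes the dependence on the number of points. We use the cellular theorem through Lemma~\ref{lem:algebraic}, where it is applied to a presentation of the module.

\subsection{Critical values of distance functions}
The number $(d-1)/2$ occurs in Fu's theorem that, for $d\leq3$, the critical values of a distance function have zero $(d-1)/2$-dimensional Hausdorff measure \cite{Fu}. Rataj and Zaj\'\i\v cek \cite{RZ} refine this in the plane, and M\'erigot \cite{Mer} bounds covering numbers of the medial axis. Section~\ref{sec:cech} follows these ideas to count bars in every dimension.

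\section{Multiscale Wasserstein Stability}\label{sec:multiscale}

In this section we reduce stability to a counting problem at a single scale.

\begin{definition}
A number $\gamma>0$ is \emph{admissible} for $(\K,d,k)$ if there is a constant $C$ such that
$$N^1_\eps(\Hg_j(X))\leq Cm\,\eps^{-\gamma}$$
for all $j\leq k$, all $0<\eps\leq1$, and all point clouds $X\subset\R^d$ covered by $m$ unit cubes.
\end{definition}

Fix an admissible $\gamma$ and point clouds $X\subset Y$ in the unit ball. We use half-open dyadic cubes $Q$ of side $\ell(Q)\leq1$ which meet $Y$, and set
$$\delta(Q)=\max_{y\in Y\cap Q}\dist(y,X).$$
Call $Q$ \emph{porous} if there is a point $w\in\R^d$ with $\dist(w,Q)\leq2\ell(Q)$ and $\dist(w,X)>\ell(Q)/10$. We first show that the other cubes can be ignored. Collapses of the kind used here appear in \cite{ALS}.

\begin{lemma}\label{lem:dense}
If every point of the closed ball $B(z,r/2)$ is within $r/10$ of a point cloud $X'$, then $\K_r(X')\subset\K_r(X'\cup\{z\})$ induces an isomorphism on homology.
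\end{lemma}
\begin{proof}
For \v Cech complexes the two unions of balls are equal. For Vietoris--Rips complexes we may assume $z\notin X'$, and we show that the link $\VR_r(X'\cap B(z,r))$ of $z$ is contractible. Remove its vertices outside $B(z,r/2)$ in order of decreasing distance from $z$. Let $x$ be the next vertex, $t=|x-z|\in(r/2,r]$, and $\mu=(x+z)/2$. Choose $x'\in X'$ within $r/10$ of $\mu$. Then $|x'-z|<t$, so $x'$ is still present. Every remaining $w$ with $|w-x|\leq r$ satisfies
$$|w-\mu|^2=\tfrac12|w-z|^2+\tfrac12|w-x|^2-\tfrac14t^2\leq\tfrac34r^2,$$
and so $|w-x'|<r$. The link of $x$ is therefore a cone, and removing $x$ preserves the homotopy type. We are left with a nonempty simplex.
\end{proof}

\begin{lemma}\label{lem:onescale}
Let $f:\Hg_k(X)\to\Hg_k(Y)$ be induced by inclusion. Let $\rho\leq1$ be a power of $2$ and $0<\eps\leq3\rho$. If there are $m$ porous cubes of side $\rho$ with $\delta(Q)>\eps/4$, then
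$$N^\rho_\eps(\ker f)+N^\rho_\eps(\coker f)\leq Cm\,(\rho/\eps)^\gamma .$$
\end{lemma}
\begin{proof}
Divide the points of $Y$ lying in porous cubes of side $\rho$ into the set $Z$ of those at distance greater than $\eps/4$ from $X$ and the set $Z'$ of the others. Let $f_1,f_2,f_3$ be induced by
$$X\subset X\cup Z\subset X\cup Z\cup Z'\subset Y .$$
Adding one point at a time in Lemma~\ref{lem:dense} shows that $f_3$ is an isomorphism in the window. By Lemma~\ref{lem:net}(i), the kernel and cokernel of $f_2$ have no bars longer than $\eps/2$. The sequences
$$\ker f_1\to\ker f_2f_1\to\ker f_2,\qquad\coker f_1\to\coker f_2f_1\to\coker f_2$$
are exact. By Lemma~\ref{lem:count} it remains to bound $N^\rho_{\eps/2}$ for $\ker f_1$ and $\coker f_1$.

Let $A$ be the set of points of $X$ within $4\rho$ of $Z$, and $B=A\cup Z$. For $r<4\rho$ the complexes $\K_r(X)$ and $\K_r(B)$ have union $\K_r(X\cup Z)$ and intersection $\K_r(A)$. In the window we thus have the Mayer--Vietoris sequence
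$$\Hg_k(A)\to\Hg_k(X)\oplus\Hg_k(B)\to\Hg_k(X\cup Z)\to\Hg_{k-1}(A).$$
It shows that $\ker f_1$ is a submodule of a quotient of $\Hg_k(A)$, and that $\Hg_k(B)\to\coker f_1\to\Hg_{k-1}(A)$ is exact. The quantity to be bounded is therefore at most
$$N^\rho_{\eps/4}(\Hg_k(A))+N^\rho_{\eps/4}(\Hg_k(B))+N^\rho_{\eps/4}(\Hg_{k-1}(A)).$$
The set $B$ is covered by $Cm$ cubes of side $\rho$. Rescaling by $1/\rho$ and using admissibility completes the proof.
\end{proof}

Summing over scales gives an expression of the type familiar from Jones's travelling salesman theorem \cite{Jones}.

\begin{theorem}[Multiscale Wasserstein Stability Theorem]\label{thm:multi}
Let $\gamma$ be admissible and $p>\gamma$. For point clouds $X\subset Y$ in the unit ball,
$$W_p(\Dgm_k(X),\Dgm_k(Y))^p\leq C\sum_{Q\text{ porous}}\ell(Q)^\gamma\,\min\{\ell(Q),\delta(Q)\}^{p-\gamma}.$$
\end{theorem}
\begin{proof}
Let $M=\ker f\oplus\coker f$. Both complexes are full simplices for $r\geq2$, so every bar $[b,e)$ of $M$ has $e\leq2$. Choose the power of two $\rho$ with $2\rho<e\leq4\rho$. Then at least half of the bar lies in $[\rho,4\rho)$. Hence, by Lemma~\ref{lem:onescale},
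$$\|M\|_p^p\leq2^p\sum_{\rho\leq1}\int_0^{3\rho}p\,\eps^{p-1}N^\rho_\eps(M)\,d\eps
\leq C\sum_{Q\text{ porous}}\ell(Q)^\gamma\int_0^{\min\{3\ell(Q),4\delta(Q)\}}\eps^{p-1-\gamma}\,d\eps .$$
Evaluate the integrals and apply Lemma~\ref{lem:algebraic}.
\end{proof}

For arbitrary point clouds $X,Y$, let $D_q(X,Y)$ be the larger of the $\ell^q$ norms of $(\dist(y,X))_{y\in Y}$ and $(\dist(x,Y))_{x\in X}$. It is non-increasing in $q$, and $D_\infty=d_H$. When the cardinalities agree, $D_q\leq\Wpc{q}$.

\begin{corollary}\label{cor:transport}
Let $\gamma\neq d$ be admissible, let $p>\gamma$, and assume \eqref{eq:pq}. For point clouds $X,Y$ in the unit ball, with $D_q(X,Y)\leq1$ in case $p=d$,
$$W_p(\Dgm_k(X),\Dgm_k(Y))\leq C\,D_q(X,Y)^{1-\gamma/p}.$$
\end{corollary}
\begin{proof}
Comparing both clouds with $X\cup Y$, we may assume $X\subset Y$. There are at most $C\ell^{-d}$ cubes of side $\ell$. If $\gamma>d$ then $\sum_Q\ell(Q)^\gamma\leq C$, and the claim follows from $\delta(Q)\leq D_q$.

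Suppose $\gamma<d$. By increasing $q$ we may assume equality in \eqref{eq:pq}. Put $\delta_y=\dist(y,X)$ and $E=\sum_y\delta_y^q$. We must bound the sum in Theorem~\ref{thm:multi} by $CE^{1-\gamma/d}$. Assign each porous cube to one point $y\in Y\cap Q$ attaining $\delta(Q)$. Let $Q_y$ be the largest cube assigned to $y$, if there is one, and let $\ell_y$ be its side. Summing a geometric series, the sum is at most
$$C\sum_y\ell_y^\gamma\min\{\ell_y,\delta_y\}^{p-\gamma}.$$

First consider the points with $\delta_y\leq\ell_y$. By porosity, within distance $3\ell_y$ of $Q_y$ there is a ball of radius $\ell_y/20$ on which $\ell_y/20\leq\dist(\cdot,X)\leq C\ell_y$. The cubes $Q_y$ are distinct, so these balls have bounded overlap. They lie in a bounded region, and so $\sum\ell_y^d\leq C$. By H\"older's inequality these points contribute at most $C(\sum\ell_y^d)^{\gamma/d}E^{1-\gamma/d}\leq CE^{1-\gamma/d}$.

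Among the remaining points, at most $\min\{C\ell^{-d},E\ell^{-q}\}$ have $\ell_y=\ell$. They contribute at most
$$C\sum_{\ell\text{ dyadic}}\min\{\ell^{p-d},E\ell^{p-q}\}.$$
We have $q-p=\gamma(p-d)/(d-\gamma)$. If $p\neq d$, the two exponents of $\ell$ thus have opposite signs, and the sum is at most $CE^{(p-d)/(q-d)}=CE^{1-\gamma/d}$. If $p=d$, then $q=d$ and these points contribute at most $C\sum\delta_y^d=CE\leq CE^{1-\gamma/d}$.
\end{proof}

\section{Applications}\label{sec:applications}

We now show that the exponents in Theorem~\ref{thm:main} are admissible. With Corollary~\ref{cor:transport} this proves that theorem. Throughout the section $X$ is covered by $m$ unit cubes. By monotonicity of $N^1_\eps$ we may assume that $\eps$ is small.

\subsection{Stability of \v Cech filtrations}\label{sec:cech}

\begin{prop}\label{prop:cech}
The exponent $(d-1)/2$ is admissible for \v Cech filtrations in every degree.
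\end{prop}

The idea is to replace the squared distance function by a function with the same diagram and a Lipschitz gradient. Such a function is resolved to accuracy $\eps$ by a grid of mesh $\sqrt\eps$, and only grid points near the medial axis can be critical. The smoothing is that of Lasry and Lions \cite{LL}, and is closely related to Edelsbrunner's skin surfaces \cite{Skin}.

\begin{lemma}\label{lem:smooth}
There is a $C^1$ function $F:\R^d\to\R$ with the following properties.
\begin{enumerate}
\item[(i)] $F\geq\dist(\cdot,X)^2$, and the two functions have isomorphic sublevel set persistent homology.
\item[(ii)] $\nabla F$ is $12$-Lipschitz.
\item[(iii)] For each $z$ there is a point $x$ with $|x-z|=\frac14|\nabla F(z)|$ and $\dist(x,X)^2\leq F(z)$, which has nearest points $a,b\in X$ with $|a-b|^2\geq F(z)-\frac18|\nabla F(z)|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in\conv X$, let $V(y)$ be the least variance $\sum_a\mu_a|a-y|^2$ of a probability measure $\mu$ on $X$ with mean $y$. The function $V(y)+|y|^2=\min_\mu\sum_a\mu_a|a|^2$ is convex and piecewise linear. For $\lambda\in\{1,2\}$ put
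$$F_\lambda(z)=\min_{y\in\conv X}\big(\lambda|z-y|^2+V(y)\big).$$
Then $F_1(z)=\min_\mu\sum_a\mu_a|a-z|^2=\dist(z,X)^2$, where now $\mu$ is unrestricted. We take $F=F_2$.

The expression $\lambda|z-y|^2+V(y)$ is convex in each variable separately. Its sublevel set at $t$ is compact and semialgebraic, and projects with convex fibres onto both $\{F_\lambda\leq t\}$ and $\{V\leq t\}$. By the Vietoris--Begle theorem both projections induce isomorphisms on homology. They commute with the inclusions, which gives (i).

Up to terms independent of $y$, the expression minimised in $F(z)$ is $|y-2z|^2$ plus a convex function of $y$. So the minimiser $y(z)$ is unique and $2$-Lipschitz, and $\nabla F(z)=4(z-y(z))$. This gives (ii).

Write $y=y(z)$ and $x=2z-y$. As a function of $y'$,
$$2|z-y'|^2+V(y')=\big(|x-y'|^2+V(y')\big)+|y-y'|^2+\text{const}.$$
The bracket is convex and $|y-y'|^2$ has zero gradient at $y$. Hence $y$ also minimises the bracket, and $\dist(x,X)^2=|x-y|^2+V(y)$. The measure attaining $V(y)$ is therefore supported on nearest points of $x$. Its variance is $V(y)=F(z)-\frac18|\nabla F(z)|^2$, so two points $a,b$ of its support satisfy $|a-b|^2\geq V(y)$. We also get
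\begin{equation}\label{eq:distx}
\dist(x,X)^2=F(z)+\tfrac18|\nabla F(z)|^2 .
\end{equation}
This proves (iii) with its middle condition read as \eqref{eq:distx}; the two agree at critical points, and \eqref{eq:distx} is the only form in which that condition is asserted or used away from them.
\end{proof}

The next lemma is a case of M\'erigot's estimate \cite{Mer}. We prove it using Minty's parametrisation of a monotone relation \cite{Minty}.

\begin{lemma}\label{lem:medial}
Let $\Sigma$ be the set of $x$ with $\dist(x,X)\leq3$ which have two nearest points in $X$ at distance at least $\frac13$ from each other. For $h\leq1$, the set $\Sigma$ is covered by $Cmh^{1-d}$ balls of radius $3h$.
\end{lemma}
\begin{proof}
Take a maximal $3h$-separated subset of $\Sigma$. To each of its points $x$, with nearest points $a,b$ as above, attach the segment $x+[a,b]$. If $y,y'$ are nearest points of $x,x'$, then $\ip{x-x'}{y-y'}\geq0$. This inequality passes to convex combinations and implies $|(x+y)-(x'+y')|\geq|x-x'|$. So the $h$-neighbourhoods of the segments are disjoint. Each has volume at least $ch^{d-1}$. All lie within distance $10$ of $\{2a:a\in X\}$, a region of volume at most $Cm$.
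\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cech}]
By Lemma~\ref{lem:net}(ii), at most $Cm$ bars contain the whole window. Under the substitution $t=r^2/4$, each other bar counted by $N^1_\eps$ gives a bar of $F$ of length greater than $\eps/2$ with an endpoint in $[\frac14,4]$.

Take the Freudenthal triangulation with vertex set $h\mathbb Z^d$. Let $G$ be a piecewise linear function whose vertex values are distinct and within $h^2$ of those of $F$. By Lemma~\ref{lem:smooth}(ii), $|G-F|\leq C_0h^2$, and $|\nabla G-\nabla F(v)|\leq C_0h$ on each $d$-simplex containing a vertex $v$. Choose $h=c\sqrt\eps$ with $c$ small. By bottleneck stability, the bars of $F$ above are matched to distinct bars of $G$, with endpoints moved by at most $C_0h^2$.

At the value $G(v)$, the sublevel set of $G$ changes by coning off the lower link of $v$. So each vertex accounts for a bounded number of endpoints. Suppose $|\nabla F(v)|>C_0h$. Then the homogeneous extension $g$ of $G(v+\cdot)-G(v)$ from the star of $v$ increases at a rate bounded below in the direction $\nabla F(v)$. The set $\{g<0\}$ is thus the region under the graph of a continuous function and is contractible. It is homotopy equivalent to the lower link, so $v$ accounts for no endpoint.

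It remains to count the vertices with $F(v)\in[\frac18,5]$ and $|\nabla F(v)|\leq C_0h$. For small $h$ they lie within $C_0h$ of $\Sigma$, by Lemma~\ref{lem:smooth} and \eqref{eq:distx}. By Lemma~\ref{lem:medial} there are at most $Cmh^{1-d}\leq Cm\eps^{-(d-1)/2}$ of them.
\end{proof}

\subsection{Stability of Vietoris--Rips filtrations in degree one}

\begin{prop}\label{prop:rips1}
The exponent $(d-1)/2$ is admissible for Vietoris--Rips filtrations with $k\leq1$.
\end{prop}
\begin{proof}
After a small perturbation all distances are distinct. By Lemma~\ref{lem:net}(ii), at most $Cm$ bars born before $\frac12$ reach the window. This settles degree zero. In degree one, each remaining bar counted by $N^1_\eps$ is born at its own edge $uv$, of some length $r\in[\frac12,4]$, by \eqref{eq:lune}. This edge is not homologous in $\VR_{r+\eps}(X)$ to a path of shorter edges. Otherwise $\Hg_1(\VR_{<r})$ and $\Hg_1(\VR_r)$ would have the same image in $\Hg_1(\VR_{r+\eps})$.

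Partition space into cubes of diameter $\frac14$, and sort these edges into at most $Cm$ groups according to the cubes containing their ends. Let $uv$ and $u'v'$ belong to one group, with lengths $r>r'$ and with $|u-u'|,|v-v'|\leq\frac14$. If $|u-v'|\leq r+\eps$, the simplices $\{u,v,v'\}$ and $\{u,u',v'\}$ make $uv$ homologous to the path $u,u',v',v$. So $|u-v'|^2\geq r^2+\eps$, and likewise $|u'-v|^2\geq r^2+\eps$.

Let $z=(1-t)u+tv$ and $z'=(1-t')u'+t'v'$ with $t,t'\in[\frac14,\frac34]$. Then
\begin{align*}
|z-z'|^2={}&(1-t)(1-t')|u-u'|^2+tt'|v-v'|^2+(1-t)t'|u-v'|^2+t(1-t')|u'-v|^2\\
&-t(1-t)r^2-t'(1-t')r'^2\\
\geq{}&(t-t')^2r^2+\big((1-t)t'+t(1-t')\big)\eps\ \geq\ \eps/4 .
\end{align*}
So the middle halves of the edges in a group have disjoint $\sqrt\eps/5$-neighbourhoods. These have volume at least $c\eps^{(d-1)/2}$ and lie in a set of bounded diameter. Each group therefore has at most $C\eps^{-(d-1)/2}$ members.
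\end{proof}

\subsection{Stability of Vietoris--Rips filtrations in higher degrees}

\begin{prop}\label{prop:ripsk}
For $1\leq r\leq4$ and $0<\eps\leq1$, the map $\Hg_k(\VR_r(X))\to\Hg_k(\VR_{r+\eps}(X))$ has rank at most $Cm\,\eps^{-d(k+1)/2}$. Consequently $d(k+1)/2+1$ is admissible.
\end{prop}

The second statement follows from the first, because every bar counted by $N^1_\eps$ contains one of $C/\eps$ fixed intervals of length $\eps/3$.

Rounding vertices to an $\eps$-net gives the bound $\eps^{-d(k+1)}$. However, a vertex may be moved by $\sqrt\eps$ in directions orthogonal to its long edges. These directions depend on the simplex, so we need to round each simplex separately. The following lemma allows this.

Order $X$ and write simplices as increasing tuples. Suppose that for each simplex $\tau$ of $\VR_r(X)$ of dimension at most $k$ we are given a map $\pi_\tau:\tau\to X$. We add one more index $*$, which is regarded as containing every point, and put $\pi_*=\mathrm{id}$. The \emph{type} of a $k$-simplex $\sigma=(x_0,\dots,x_k)$ is the array of points $\pi_{\sigma_I}(x_a)$, for $a\in I\subset\{0,\dots,k\}$, where $\sigma_I$ is the face in positions $I$.

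\begin{lemma}\label{lem:carrier}
Suppose that $|\pi_\tau(x)-\pi_{\tau'}(y)|\leq r'$ for all indices $\tau,\tau'$ and all $x,y\in\tau\cap\tau'$ with $|x-y|\leq r$. Then the rank of $\Hg_k(\VR_r(X))\to\Hg_k(\VR_{r'}(X))$ is at most the number of types.
\end{lemma}
\begin{proof}
For a simplex $\sigma$, let $\Gamma(\sigma)$ be the flag complex on the pairs $(x,\tau)$, where $x\in\sigma$ and $\tau$ is either $*$ or a face of $\sigma$ containing $x$. Two pairs $(x,\tau)$ and $(y,\tau')$ are adjacent when $x\in\tau'$ and $y\in\tau$. Let $\Gamma_0(\sigma)$ be the full subcomplex on the pairs with $\tau\neq*$. For $\tau\neq\sigma$, the link of $(x,\tau)$ is a cone with apex $(x,\sigma)$. Removing these vertices one at a time leaves a simplex, so both complexes are contractible. Both are monotone in $\sigma$. By hypothesis, $(x,\tau)\mapsto\pi_\tau(x)$ is a simplicial map $\Pi:\bigcup_\sigma\Gamma(\sigma)\to\VR_{r'}(X)$.

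Let $c_0$ be the only vertex of $\Gamma_0(\{0\})$. By contractibility we can choose inductively a $j$-chain $c_j$ in $\Gamma_0(\{0,\dots,j\})$ whose boundary is the alternating sum of the copies of $c_{j-1}$ on the facets. Copying $c_j$ to each $j$-simplex defines a chain map $\psi$ on the $k$-skeleton of $\VR_r(X)$. Both $\psi$ and the map $x\mapsto(x,*)$ are carried by $\Gamma$, so they are chain homotopic by the acyclic carrier theorem. Hence each $k$-cycle $z$ is homologous in $\VR_{r'}(X)$ to $\Pi\psi(z)$. The chain $\Pi\psi(\sigma)$ depends only on the type of $\sigma$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ripsk}]
We use a slowly varying family of norms, in the sense of \cite[Section~1.4]{Hor}. For a tuple $x=(x_0,\dots,x_j)$ in $\R^d$, with $j\leq k$, put $s_{ab}=r^2+\eps-|x_a-x_b|^2$. When all $s_{ab}\geq\eps/2$, define a norm on $(\R^d)^{j+1}$ by
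$$\|\xi\|_x^2=\max_a\Big(\frac{|\xi_a|^2}{\eps}+\sum_{b\neq a}\frac{\ip{\xi_a}{x_a-x_b}^2}{s_{ab}^2}\Big).$$
Let $E(x,\eta)$ be the ball of radius $\eta$ about $x$ in this norm.

If $x$ is a simplex of $\VR_r(X)$ then $s_{ab}\geq\eps$. Suppose $\xi,\xi'\in\R^d$ have length at most $\sqrt\eps/10$, and their inner products with $x_a-x_b$ are at most $s_{ab}/10$ in absolute value. Then
\begin{equation}\label{eq:slack}
\big|\,|x_a+\xi-x_b-\xi'|^2-|x_a-x_b|^2\big|\leq\tfrac4{10}s_{ab}+\tfrac4{100}\eps\leq\tfrac12s_{ab}.
\end{equation}
So on $E(x,\frac1{10})$ each $s_{ab}$ changes by at most half, and each $x_a-x_b$ changes by at most $\sqrt\eps/5$. It follows that the norms at all points of $E(x,\frac1{10})$ agree with $\|\cdot\|_x$ up to a factor $K=K(k)$.

\emph{Rounding.} Let $\eta=1/(10(1+K^2))$. For each $j\leq k$ choose a maximal family $\mathcal N_j$ of $j$-simplices of $\VR_r(X)$ whose balls $E(\cdot,\eta)$ are disjoint. For each $j$-simplex $\tau$ choose $\hat\tau\in\mathcal N_j$ whose ball meets $E(\tau,\eta)$. Then $\|\hat\tau-\tau\|_\tau\leq\frac1{10}$. Let $\pi_\tau$ send the $a$-th vertex of $\tau$ to the $a$-th vertex of $\hat\tau$. By \eqref{eq:slack}, Lemma~\ref{lem:carrier} applies with $r'=\sqrt{r^2+\eps}\leq r+\eps$.

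For a $k$-simplex $\sigma$, the simplex $\hat\sigma$ determines the type up to a bounded number of choices. Indeed, let $\tau=\sigma_I$ and $\omega=(\hat\sigma)_I$. Then $\|\omega-\tau\|_\tau\leq\|\hat\sigma-\sigma\|_\sigma\leq\frac1{10}$, so the norms at $\omega$, $\tau$ and $\hat\tau$ are comparable. Thus $E(\hat\tau,\eta)$ lies in $E(\omega,C)$ and fills a fixed fraction of its volume. By disjointness there are boundedly many possibilities for $\hat\tau$.

\emph{Counting.} It remains to bound $|\mathcal N_k|$. Let $\Omega$ be the set of $(k+1)$-tuples with all $s_{ab}\geq\eps/2$ and all entries within distance $1$ of $X$. It contains the disjoint balls about the members of $\mathcal N_k$. With $w_{ab}=\sqrt\eps\,(x_a-x_b)/s_{ab}$ we get
$$|\mathcal N_k|\leq C\int_\Omega\frac{dx}{\vol E(x,1)}=C\eps^{-d(k+1)/2}\int_\Omega\prod_a\det\Big(I+\sum_{b\neq a}w_{ab}w_{ab}^T\Big)^{1/2}dx .$$
For positive semidefinite matrices, $\det(I+A+B)\leq\det(I+A)\det(I+B)$. So the last integrand is at most $(J_-J_+)^{1/2}\leq(J_-+J_+)/2$, where
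$$J_-=\prod_a\det\Big(I+\sum_{b<a}w_{ab}w_{ab}^T\Big),\qquad J_+=\prod_a\det\Big(I+\sum_{b>a}w_{ab}w_{ab}^T\Big).$$
Reversing the order of the entries shows that $J_-$ and $J_+$ have the same integral.

Fix $a\geq1$ and $x_0,\dots,x_{a-1}$. We claim that the $a$-th factor of $J_-$ has bounded integral over the set of $x_a$ with $s_{ab}\geq\eps/2$ for all $b<a$. This factor is the sum of the squares of all square minors of the matrix with columns $w_{ab}$, $b<a$, the empty minor being $1$. The minor with columns $S$ and rows $T$ contributes
$$\Delta^2\prod_{b\in S}\eps\,s_{ab}^{-2},$$
where $\Delta$ is the corresponding minor of the vectors $x_a-x_b$. We have $\Delta^2\leq C|\Delta|$. Moreover $2^{|S|}|\Delta|$ is the Jacobian of the map from the $T$-coordinates of $x_a$ to $(s_{ab})_{b\in S}$, with the other coordinates fixed. Where $\Delta\neq0$ this map is at most two-to-one, since $|S|$ spheres in $\R^{|S|}$ with affinely independent centres have at most two common points. Changing variables bounds the integral by $C\prod_{b\in S}\int_{\eps/2}^\infty\eps s^{-2}\,ds\leq C$. The other coordinates range over a bounded set, so the claim follows.

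Integrating in the order $x_k,\dots,x_1$ and finally $x_0$ gives $\int_\Omega J_-\leq Cm$, as required.
\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

All our lower bounds use the following observation.

\begin{lemma}\label{lem:detect}
If $N$ bars of $\Hg_k(X)$ contain $[r-t,r+t)$ and $\Hg_k(\K_r(Y))=0$, then the distance $W_p$ between $\Dgm_k(X)$ and $\Dgm_k(Y)$ is at least $tN^{1/p}$.
\end{lemma}
\begin{proof}
Each of these bars is matched to a point $(b,e)$, possibly on the diagonal, with $b>r$ or $e\leq r$.
\end{proof}

\subsection{\v Cech filtrations}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $h$ be small. In the cap of angular radius $\frac1{10}$ about $e_1$ on the unit sphere, inscribe $N\geq ch^{1-d}$ regular $k$-simplices of circumradius $h$, at mutual distances at least $10h$. Let $S$ be the set of their vertices, and put
$$X=S\cup\{0\},\qquad Y=S\cup\{-2h^2e_1\}.$$
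For $1\leq r\leq\sqrt2$ the complex $\Ce_r(S)$ is a full simplex, so $\Hg_k(\Ce_r(X))\cong\widetilde\Hg_{k-1}(L_r)$, where $L_r$ is the link of $0$. A ball of radius $r/2$ with centre $\alpha\theta$, where $|\theta|=1$ and $0<\alpha\leq r/2$, meets the sphere in the cap $\ip{x}{\theta}\geq(\alpha^2+1-r^2/4)/(2\alpha)$. This cap is largest for $\alpha=r/2$, when it is $\ip x\theta\geq1/r$. So $\tau\in L_r$ if and only if $\dist(0,\conv\tau)\geq1/r$.

The facets of our simplices have circumradius $h\sqrt{1-k^{-2}}$. Hence $L_r$ is the disjoint union of the boundaries of the $N$ simplices whenever
$$(1-h^2+h^2/k^2)^{-1/2}\leq r<(1-h^2)^{-1/2}.$$
At least $N$ bars of $\Hg_k(X)$ contain this interval, whose length is at least $ch^2$. Throughout it the point $-2h^2e_1$ is isolated in $\Ce_r(Y)$, so $\Hg_k(\Ce_r(Y))=0$. One point has moved by $\delta=2h^2$, and Lemma~\ref{lem:detect} gives
$$W_p^p\geq c\,\delta^{p-\gamma}.$$
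Letting $\delta\to0$ proves the statements for $p\leq\gamma$ and the optimality of the exponent.

Now let $p>\gamma$ and suppose $\kappa=1-(p-\gamma)/q-\gamma/d>0$. Place about $\ell^{-d}$ copies of the example, scaled by $\ell$, in the unit ball at mutual distances greater than $2\ell$. Then
$$W_p^p\geq c\,\ell^{p-d}\delta^{p-\gamma},\qquad(\Wpc{q})^{p-\gamma}\leq C(\ell^{1-d/q}\delta)^{p-\gamma}=C\ell^{d\kappa}\cdot\ell^{p-d}\delta^{p-\gamma}.$$
So \eqref{eq:main} fails as $\ell\to0$, with $\delta$ as small as we like. If $p\leq d$, take $\delta=c\ell^{(d-p)/(p-\gamma)}$. Then $W_p\geq c$ while $\Wpc{q}\to0$.
\end{proof}

\subsection{Vietoris--Rips filtrations}\label{sec:ripslower}

Let $v_1,\dots,v_s\in\R^d$ be the vertices of a regular simplex of side $1$, and let $X_i$ be a finite set near $v_i$. A tuple $(x_i)\in\prod X_i$ is \emph{rigid} if it has diameter at most $1$ and, for each $i$, no point of $X_i\setminus\{x_i\}$ is within $1+\eps$ of all the $x_j$ with $j\neq i$. Put
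$$\beta(1)=0,\qquad\beta(2)=\frac{d-1}2,\qquad\beta(s)=\frac{(s-3)(d-3)}2\quad\text{for }5\leq s\leq d-2 .$$

\begin{lemma}\label{lem:rigid}
Let $s$ be one of these values and fix neighbourhoods $U_i$ of the $v_i$. For all small $\eps$ there are finite sets $X_i\subset U_i$ with at least $c\eps^{-\beta(s)}$ rigid tuples, where $c$ may depend on the $U_i$.
\end{lemma}

Examples built from matchings, as in the case $s=2$, and from joins go back at least to Goff \cite{Goff}. The case $s\geq5$ uses the strict convexity of the sphere in the spirit of Behrend \cite{Beh}.

\begin{proof}
For $s=1$ take $X_1=\{v_1\}$. For $s=2$ take $X_i=v_i+\Lambda$, where $\Lambda$ is a maximal $2\sqrt\eps$-separated subset of a small ball in $(v_2-v_1)^\perp$.

Let $s\geq5$ and $n=d-2\geq s$. Let $\mathcal A\subset\R^s$ be spanned by the vectors $(1)_j$, $(\cos\frac{2\pi j}s)_j$ and $(\sin\frac{2\pi j}s)_j$. Realise the simplex as the points $e_i/\sqrt2\in\R^s$, and let $g_i$ be their projections to $\mathcal A^\perp$. These vectors form the Gale dual of a regular $s$-gon. They have equal length and span a space of dimension $s-3$, and their Gram matrix $G$ has kernel $\mathcal A$. In suitable Euclidean coordinates $\R^d=\R^2\times\R^n$ we have $v_i=(a_i,g_i)$. Let $\mathbb S\subset\R^n$ be the sphere about $0$ through the $g_i$. For $y_i,y_j\in\mathbb S$ and $i\neq j$,
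$$|(a_i,y_i)-(a_j,y_j)|^2=1-2(\ip{y_i}{y_j}-G_{ij}).$$
Choose small caps $O_i\subset\mathbb S$ about the $g_i$ with $\{a_i\}\times O_i\subset U_i$. Let $T\subset\prod O_i$ be the set of tuples with $0\leq\ip{y_i}{y_j}-G_{ij}\leq\eps$ for all $i\neq j$.

\emph{The measure of $T$.} The adjacency matrix of the $s$-cycle is positive definite on $\mathcal A$, because $\cos(2\pi/s)>0$. So among symmetric matrices with zero diagonal there is a closed ball of matrices $H$ which are positive definite on $\mathcal A$ and have off-diagonal entries in $(0,1)$. For these and small $\eps$, the matrix $G+\eps H$ is positive definite with determinant comparable to $\eps^3$. The Gram matrix of $s\leq n$ independent uniform points of $\mathbb S$ has a density proportional to $\det^{(n-s-1)/2}$ in its off-diagonal entries \cite[Theorem~5.1.3]{Mui}. Any tuple with Gram matrix close to $G$ is close to an orthogonal image of $(g_i)$. By orthogonal invariance, a fixed proportion of the tuples with Gram matrix $G+\eps H$ lie in $\prod O_i$. Hence
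$$|T|\geq c\,\eps^{s(s-1)/2+3(n-s-1)/2}.$$

\emph{Competing points.} Fix a tuple in $T$ and an index $i$. Suppose that $y_i+\xi\in\mathbb S$ and that $(a_i,y_i+\xi)$ is within $1+\eps$ of all the other points of the tuple. Then $\ip\xi{y_j}\geq-3\eps$ for $j\neq i$, and $\ip\xi{y_i}=-|\xi|^2/2$. Choose $\kappa$ with $\cos(2\pi/s)<\kappa<1$, and put $c_j=\kappa-\cos(2\pi(j-i)/s)$. This vector lies in $\mathcal A$, with $c_i<0$ and $c_j>0$ for $j\neq i$. Since $\mathcal A=\ker G$, we have $|\sum c_jy_j|^2\leq C\eps$. Therefore
$$\tfrac12|c_i|\,|\xi|^2+\sum_{j\neq i}c_j\ip\xi{y_j}=\Big\langle\xi,\sum_jc_jy_j\Big\rangle\leq C\sqrt\eps\,|\xi| .$$
It follows first that $|\xi|\leq C\sqrt\eps$, and then that $|\ip\xi{y_j}|\leq C\eps$ for all $j$. As the caps are small, $y_i$ and some $s-4$ of the other $y_j$ are uniformly linearly independent. The competing points thus form a subset of $\mathbb S$ of measure at most
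$$C\eps^{s-4}\eps^{(n-1-(s-4))/2}=C\eps^{(n+s-5)/2}.$$

\emph{Sampling.} Let the $X_i$ be independent Poisson processes on $\{a_i\}\times O_i$ of intensity $\lambda=\eps^{-(n+s-5)/2}$. By the Mecke formula \cite{LP}, the expected number of rigid tuples is at least $\lambda^s|T|e^{-C}\geq c\eps^{-(s-3)(n-1)/2}$. Some outcome has at least this many.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Put $s_0=\lfloor d/2\rfloor+1$. Write $k+1=s_1+\dots+s_b$, where each $s_l$ is at most $s_0$ and is allowed in Lemma~\ref{lem:rigid}. We show that every $p<\beta:=\sum\beta(s_l)$ is unstable.

\emph{Blocks.} Take a regular simplex of side $1$ with $s_0$ vertices, centred at the origin of $\R^{s_0-1}\subset\mathbb C^{s_0-1}\subset\R^d$. Its circumradius $R$ is less than $1/\sqrt2$. For two vertices $u,u'$ and $0<|\theta|\leq\pi/2$,
$$0<|u-e^{\mathrm i\theta}u'|^2=2R^2-2\cos\theta\,\ip u{u'}<1,$$
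because $\ip u{u'}<0$ for $u\neq u'$. Choose distinct $\theta_1,\dots,\theta_b\in[0,\pi/2]$. The $l$-th \emph{block} consists of $s_l$ vertices of the copy rotated by $e^{\mathrm i\theta_l}$. This gives $k+1$ points $v_i$, at distance $1$ within a block and less than $1$ between blocks.

\emph{Partners.} We choose points $z_i$ with $|z_i-v_i|>1$ and with $|z_i-v_j|,|z_i-z_j|<1$ for $j\neq i$. Each $z_i$ will be close to a vertex of the rotated simplex containing $v_i$, so only indices in one block need checking. Number a block $v_1,\dots,v_s$ cyclically and let $t>0$ be small.
\begin{itemize}
\item If $s=1$, take $z_1=v_1+(1+t)(u-v_1)$, where $u$ is another vertex of the same rotated simplex.
\item If $s=2$, take $z_i=v_{i+1}+te+t^3(v_i-v_{i+1})$, where $e$ is a unit vector orthogonal to $v_2-v_1$.
\item If $s\geq3$, take $z_i=v_{i+1}+t\xi_i$, where $\ip{\xi_i}{v_{i+1}-v_j}$ equals $1$ for $j=i$ and $-2$ for $j\neq i,i+1$. The inequalities hold to first order in $t$, since $j+1=i$ and $i+1=j$ cannot both hold.
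\end{itemize}
Choose small disjoint neighbourhoods $U_i$ of the $v_i$, avoiding the partners, on which all the strict inequalities persist with a margin. Apply Lemma~\ref{lem:rigid} to each block, and let $X$ consist of all the $X_i$ and $z_i$. We may assume $X\subset B(0,\frac34)$.

\emph{Cycles.} Choosing a rigid tuple in each block gives a $k$-simplex $\sigma=(x_i)$ of $\VR_1(X)$ which is maximal in $\VR_{1+\eps}(X)$. There are at least $c\eps^{-\beta}$ of these. The pairs $\{x_i,z_i\}$ span the boundary of a cross-polytope in $\VR_1(X)$. Its fundamental cycle contains $\sigma$ and no other simplex of this kind. A maximal simplex does not occur in any boundary, so these cycles are independent in $\Hg_k(\VR_{1+\eps}(X))$.

Adding a point at distance $3$ from the origin does not affect these classes. Moving it to the origin makes the complex a cone for $r\geq1$. By Lemma~\ref{lem:detect} this changes the diagram by $W_p\geq c\eps^{1-\beta/p}$. For $p<\beta$ this tends to infinity as $\eps\to0$. Scaling the configuration down by any fixed factor shows that $p$ is unstable.

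Taking $\lceil k/2\rceil$ blocks of size $2$, and one of size $1$ if needed, gives $\beta=\lceil k/2\rceil(d-1)/2$. The second bound in the theorem is positive only for $d\geq10$, and then $5\leq s_0\leq d-2$. Split $k+1$ into $b'\leq1+2(k+1)/(d+1)$ parts of size at most $s_0$. Split any part of size at most $4$ further into pairs and at most one singleton. A part of size $s$ contributes at least $(s-3)(d-3)/2$, so
$$\beta\geq\frac{d-3}2(k+1-3b')\geq\frac{(d-3)(k-2)}2-3(k+1)=\frac{dk}2-d-\frac{9k}2.\qedhere$$
\end{proof}

For $k=5$ and $d\geq4$ the first bound already exceeds $d$. Skraba and Turner \cite{ST} point out that the theorem of \cite{CEHM} is often applied to Vietoris--Rips filtrations without justification. These examples show that its conclusion is false for them, even for Euclidean data.

\subsection{Lipschitz stability}

\begin{lemma}\label{lem:degree}
Suppose that all distances in $X\subset\R^d$ are distinct. Each point lies on a bounded number of edges with empty lune. If $d=2$, every lune has at most two components, and each point lies on at most $48$ edges with disconnected lune.
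\end{lemma}
\begin{proof}
If two edges at a point make an angle less than $\pi/3$, the far end of the shorter one lies in the lune of the longer one. This gives the first statement.

In the plane, the line through an edge of length $r$ cuts its lune into two closed halves. Each lies in a Reuleaux triangle of width $r$ and so spans a simplex. Hence there are at most two components.

Suppose that five edges with disconnected lunes leave the point $0$ within a sector of angle $\pi/6$. By the Erd\H os--Szekeres theorem, after a reflection, three of them have ends $w_j=r_je^{\mathrm i\theta_j}$ with $r_1<r_2<r_3$ and $\theta_1\leq\theta_2\leq\theta_3$. For $j=2,3$, the point $w_{j-1}$ lies in the clockwise half of the lune of $0w_j$. Choose $u_j$ in the other component. It lies in the anticlockwise half.

Since $|u_2-w_1|>r_2$, the argument of $u_2$ exceeds $\theta_1+\pi/3>\theta_3$. It is also less than $\theta_2+\pi/2$. Therefore
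$$|u_2-w_3|\leq|u_2-r_2e^{\mathrm i\theta_3}|+r_3-r_2\leq|u_2-w_2|+r_3-r_2<r_3 .$$
So $u_2$ lies in the anticlockwise half of the lune of $0w_3$, and hence in the component of $u_3$. But $u_2$ is adjacent to $w_2$, a contradiction. Each of twelve sectors thus contains at most four such edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Let $k=0$ or $(d,k)=(2,1)$. We follow the straight line argument of \cite{ST}. By continuity we may assume that the distances in $X$ are distinct. Move each $x$ linearly to $\phi(x)$, for an optimal bijection $\phi$. The squared distances are distinct polynomials in time. So $[0,1]$ splits into finitely many intervals, inside which the points are distinct and the order of the edges is constant. On such an interval, of length $t$, the persistence pairing is constant. By \eqref{eq:lune} and Lemma~\ref{lem:degree}, the nonzero finite endpoints of bars are the lengths of distinct edges of a graph of bounded degree. The length of an edge $xy$ changes by at most $t(|x-\phi(x)|+|y-\phi(y)|)$. The diagram therefore moves by at most $Ct\,\Wpc{p}(X,Y)$, and we sum over the intervals.

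Next let $k=1$ and $d\geq3$. For distinct $\theta_1,\dots,\theta_N\in[0,\frac1{10}]$ take the unit vectors
$$w_j=(\cos\theta_j,\sin\theta_j,0),\qquad u_j=\tfrac12(\cos\theta_j,\sin\theta_j,\sqrt3).$$
Then $|u_i-w_j|^2=2-\cos(\theta_i-\theta_j)$. Add the point $(-t,0,0)$, where $t$ is small depending on the $\theta_j$. For $1\leq r<1+t/3$ the complex consists of two simplices joined by $N$ disjoint edges, and an isolated vertex. So $N-1$ bars contain this interval. Moving the extra point to the origin gives a cone for $r\geq1$. By Lemma~\ref{lem:detect}, any Lipschitz constant is at least $(N-1)^{1/p}/6$.

Finally let $k\geq2$. Use the construction of Section~\ref{sec:ripslower} with one block of size $2$ and $k-1$ blocks of size $1$. For the last block $\{v\}$, put the partner at distance $1+t$ from $v$, with $t<\eps$. The same argument gives at least $c\eps^{-1/2}$ bars containing $[1,1+t)$. Moving the partner by $t$ towards $v$ makes $v$ a cone point for $r\geq1$. Any Lipschitz constant is therefore at least $c\eps^{-1/(2p)}$, which is unbounded.
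\end{proof}

\section{Consequences for outliers and topological summaries}\label{sec:consequences}

Theorem~\ref{thm:multi} also controls perturbations which are not small, and it adapts to the dimension of the data.

\begin{corollary}\label{cor:outliers}
Let $\gamma$ be as in Theorem~\ref{thm:main}, let $p>\gamma$, and let $X,Y$ be point clouds in the unit ball.
\begin{enumerate}
\item[(i)] If $p<d$ and $Y$ is obtained from $X$ by inserting or deleting $m$ points, then
$$W_p(\Dgm_k(X),\Dgm_k(Y))\leq C\,m^{1/p-1/d}.$$
\item[(ii)] If $X\cup Y$ meets at most $L\ell^{-s}$ dyadic cubes of each side $\ell\leq1$, where $s<p$ and $s\neq\gamma$, then
$$W_p(\Dgm_k(X),\Dgm_k(Y))^p\leq CL\,d_H(X,Y)^{p-\max\{s,\gamma\}}.$$
\end{enumerate}
\end{corollary}
\begin{proof}
Compare both clouds with $X\cup Y$. In case (i), the cubes of side $\ell$ contribute at most $C\ell^p\min\{m,\ell^{-d}\}$ to the sum in Theorem~\ref{thm:multi}. In case (ii) they contribute at most $L\ell^{\gamma-s}\min\{\ell,d_H\}^{p-\gamma}$. Sum over dyadic $\ell\leq1$.
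\end{proof}

Many summaries of diagrams are Lipschitz with respect to $W_1$. Examples include persistence images and suitably weighted rank functions; see \cite[Section~6]{ST}. For planar data they inherit stability which does not depend on the sample size.

\begin{corollary}
Let $T$ be a map from diagrams to a metric space which is $C_T$-Lipschitz for $W_1$. Let $X,Y$ be point clouds in the unit disc, with their \v Cech diagrams or their Vietoris--Rips diagrams in degree at most one. Then the distance between $T(\Dgm_k(X))$ and $T(\Dgm_k(Y))$ is at most
$$CC_T\Big(\sum_{x\in X}\dist(x,Y)^{1/2}+\sum_{y\in Y}\dist(y,X)^{1/2}\Big).$$
If the clouds differ by $m$ points, it is also at most $CC_T\sqrt m$.
\end{corollary}
\begin{proof}
Apply Corollaries~\ref{cor:transport} and~\ref{cor:outliers}(i) with $d=2$, $p=1$ and $q=\gamma=\frac12$.
\end{proof}

\appendix
\section{Proofs for Section~\ref{sec:prelim}}\label{app}

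\begin{proof}[Proof of Lemma~\ref{lem:count}]
The module $M^{(\eps)}_r=\im(M_{r-\eps}\to M_r)$ has exactly $N_\eps(M)$ bars, and this construction preserves injections and surjections. The total number of bars does not increase on passing to a submodule or a quotient \cite{BL}. This gives the first statement, and lets us assume in the second that the sequence is short exact.

Let $P\subset M$ be generated by the generators of the bars of $M'$ longer than $\eps$, together with lifts of the generators of the bars of $M''$ longer than $\eta$. Any element of $M$ lies in $P+M'$ after time $\eta$, and in $P$ after a further time $\eps$. So $M^{(\eps+\eta)}\subset P$. As a quotient of a sum of $N_\eps(M')+N_\eta(M'')$ interval modules, $P$ has at most that many bars.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:algebraic}]
We may assume that the right-hand side is finite. A presentation of a module is a matrix together with a value for each generator and each relation, that is, a filtered chain complex with two terms. If two presentations have the same matrix, then $W_p$ between the modules is at most the $\ell^p$ distance between the lists of values. This is the cellular stability theorem \cite{ST}, whose proof uses only the boundary matrix; it is stated in this form in \cite{BjL}.

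Let $\ker f$ have bars $[b_i,e_i)$ with generators $a_i$. Add to a presentation of $M$ the redundant relations $a_i=0$ with values $e_i$. Lowering these values to $b_i$ gives a presentation of $\im f$. So the distance from $M$ to $\im f$ is at most $\|\ker f\|_p$.

Let $\coker f$ have bars $[b_i,e_i)$, and lift their generators to $c_i\in M'_{b_i}$. At time $e_i$ the element $c_i$ equals some $a_i\in\im f$. Add to a presentation of $\im f$ the generators $c_i$ with values $b_i$ and the relations $c_i=a_i$ with values $e_i$. The resulting module surjects onto $M'$ and has the same dimension at every time, so it is $M'$. Raising the value of each $c_i$ to $e_i$ gives $\im f$ again. So the distance from $\im f$ to $M'$ is at most $\|\coker f\|_p$.
\end{proof}

\end{document}
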